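\documentclass[a4paper,12pt,reqno,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\id}{\textrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Relaxation to nonequilibrium, uniformly in the frenesy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under local detailed balance, a driven macroscopic system relaxes by increasing its nonequilibrium entropy $S$, a function that depends on all the kinetics and is rarely known. We remove the need to know the kinetics, for finite networks of channels with a uniformly convex, possibly interacting, free energy $\caF$ and a driving of any size $\ve$. First, we construct from thermodynamic data one explicit function that decreases along the relaxation for every frenesy, and that bounds the cost of every fluctuation. Secondly, we determine the entropy up to an error of optimal order: $|\sqrt{-S}-\sqrt{\caF}|\leq C\ve$ at all states, with $C$ independent of the frenesy. One half of that estimate uses a condition on the anharmonicity of $\caF$. The results allow unlimited separation of time scales, multistability, limit cycles and chaos. Examples show that none of the structural hypotheses can be dropped.
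\end{abstract}

\maketitle

\section{Introduction}

The Second Law for relaxation to equilibrium can be used without knowing any rate constant. The free energy decreases whatever the kinetics, and the same free energy gives the static fluctuations. Under steady driving both properties are lost, and one may ask how much of them can be recovered.\\

Maes and Neto\v{c}n\'y \cite{MN26} derive from local detailed balance that relaxation to nonequilibrium has the form
\begin{equation}\label{mn}
\dot z=D\,J^H(z)+D\,\partial_f\psi^*\big(F(z)/2,z\big),
\end{equation}
with Hamiltonian flow $J^H$, thermodynamic force $F$, and a convex function $\psi^*$ that represents the frenesy. For $J^H=0$ they show that the nonequilibrium entropy $S$ does not decrease. That entropy, however, solves a Hamilton--Jacobi equation containing $\psi^*$, and has to be found anew for each frenesy. Its monotonicity therefore does not say where the system goes, or how fast, or how it fluctuates there.

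The available estimates of $S$ also use the kinetics. That is the case for expansions in the driving \cite{BGN,SFEF}, for the Gaussian theory around a stable stationary point \cite{MMN}, and for the bounds in terms of the entropy produced along relaxation and escape trajectories \cite{FE,SFEF}; see also \cite{SF}. The kinetics-free bounds of \cite{Liang} concern stationary concentrations and affinities. The heat bounds of \cite{MN13} are kinetics-free and do concern probabilities, but they involve the extreme heats along self-avoiding paths in state space. For a system of size $N$ with $d\geq 2$ macroscopic variables, such paths can have of order $N^d$ steps, while the entropy lives on the scale $N$.\\

We prove kinetics-free statements on that macroscopic scale. They need more input than \eqref{mn}, because \eqref{mn} alone is compatible with every vector field at arbitrarily weak driving (Example \ref{ex:any}). The additional input is that each channel satisfies local detailed balance separately, as it does for Markov jump processes, and that the undriven system is thermodynamically stable. We then replace the unknown monotone function of \cite{MN26} by an explicit one, common to all frenesies, and we bound $S$ itself from both sides.\\

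Section \ref{main} states the results and compares them with earlier work. The proofs are in Section \ref{arg}. Section \ref{con} explains how to use the bounds in modeling, and localizes them to a single well of the free energy. The examples of Section \ref{exa} test the hypotheses.

\section{Main result}\label{main}

\subsection{Dynamical fluctuations in a network}

The state is $z\in\bbR^d$, after elimination of conserved quantities. It changes through $m$ channels,
\[
\dot z=Dj=\sum_{r=1}^m j_rD_r ,
\]
where the vectors $D_r$ span $\bbR^d$. We rescale the currents so that $|D_r|=1$. For $p\in\bbR^d$ we write $p_r=D_r\cdot p=(D^\dagger p)_r$; the index $r$ always labels a channel.

The free energy $\caF$, in units of $k_BT$, is a $C^2$ function with minimum $\caF(0)=0$ and
\begin{equation}\label{convex}
\alpha\leq\nabla^2\caF\leq\beta
\end{equation}
for constants $0<\alpha\leq\beta$. With $\mu=\nabla\caF$, the force in channel $r$ is
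\begin{equation}\label{force}
F_r(z)=\caE_r(z)-\mu_r(z),\qquad |\caE_r(z)|\leq\ve .
\end{equation}
The driving $\caE$ is continuous, and $\ve>0$ need not be small.

A path is a solution of $\dot z=Dj$ on some interval $[0,T]$, with integrable $j$. As in \cite{MN26}, it has weight $e^{-N\caA}$ with action $\caA=\int_0^T\caL(j,z)\,\id t$. We take $J^H=0$, and each channel contributes a term of the canonical form \cite{MN08,MPR,MN26},
\begin{equation}\label{lag}
\caL(j,z)=\sum_r\Big[\psi_r(j_r,z)+\psi_r^*\big(F_r(z)/2,z\big)-j_rF_r(z)/2\Big]\geq 0 .
\end{equation}
By a {\it frenesy} we mean any family of Legendre pairs $(\psi_r,\psi_r^*)$ that are finite and jointly continuous, and that are even, strictly convex and zero at zero in their first argument. Nothing is assumed about their relative sizes or about how fast they vary with $z$, and they may depend on the driving. With $\psi^*(f,z)=\sum_r\psi^*_r(f_r,z)$, the zero-cost flow is
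\begin{equation}\label{rel}
\dot z=D\,\partial_f\psi^*\big(F(z)/2,z\big).
\end{equation}

\subsection{One monotone function for all frenesies}

Call {\it flat} a subspace $W\subset\bbR^d$ spanned by some of the $D_r$, including $W=\{0\}$. There are finitely many flats. The free energy that remains after the channels in $W$ have equilibrated without driving is
\[
\caF_W(z)=\min_{w\in W}\caF(z+w).
\]
Let $\vartheta\in(0,1]$ be the least distance from a $D_r$ to a flat not containing it, and let $\sigma>0$ be the least eigenvalue of $DD^\dagger$. Put
\begin{equation}\label{const}
\kappa=\frac1\vartheta\sqrt{\frac\beta\alpha},\qquad a_0=0,\qquad a_k=\kappa(4\kappa)^{k-1}\ \ (k\geq1),\qquad \rho_k=\frac{a_k^2}{2\beta},
\end{equation}
and $R=\sqrt{\rho_d}$, $A=a_1+\dots+a_d$. For $q,h>0$ we define
\begin{equation}\label{G}
g_q(z)=\max_W\Big[\caF_W(z)-q^2\,(\rho_d-\rho_{\dim W})\Big],\qquad
G_h(z)=\int_h^\infty g_q(z)\,\frac{h\,\id q}{q^2}.
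\end{equation}
Only $\caF$, $D$ and $h$ enter here. We will see that $G_h$ is convex and that
\begin{equation}\label{sand}
\big(\sqrt{\caF}-Rh\big)_+^2\leq G_h\leq\caF .
\end{equation}
Its set of subgradients at $z$ is denoted by $\partial G_h(z)$.

\begin{theorem}\label{th1}
Let $G=G_\ve$. For every force \eqref{force}, every frenesy, every path and every measurable choice of $p(t)\in\partial G(z(t))$,
\begin{align}
G(z(T))-G(z(0))&\leq\caA,\label{cost}\\
\frac12\big[G(z(T))-G(z(0))\big]+\int_0^T\psi^*\big(D^\dagger p/2,z\big)\,\id t&\leq\caA .\label{fir}
\end{align}
Along every solution of \eqref{rel}, for almost all times,
\begin{equation}\label{mono}
\dot G\leq-D^\dagger p\cdot\partial_f\psi^*\big(D^\dagger p/2,z\big)\leq0,
\end{equation}
and $G(z(t))\to0$. If $\partial_f\psi_r^*(f/2,z)\geq\chi_0f$ for all $r$, $z$ and $f\geq0$, then
\begin{equation}\label{rate}
G(z(t))\leq e^{-2\alpha\sigma\chi_0t/d}\,G(z(0)).
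\end{equation}
\end{theorem}

The middle term of \eqref{mono} is the rate of change of $G$ under its own gradient flow with the given frenesy. The driven system thus descends $G$ at least as steeply as that gradient flow does. By \eqref{sand}, all its attractors lie in $\{\caF\leq R^2\ve^2\}$. The rate \eqref{rate} needs no upper bound on any mobility.

\subsection{Nonequilibrium entropy}

Stationarity of $\text{Prob}[z]\sim e^{NS(z)}$ under the path weights means that
\begin{equation}\label{inv}
S(y)=\sup\big\{S(z(0))-\caA\;:\;\text{paths on $[0,T]$ with }z(T)=y\big\}
\end{equation}
for all $y$ and $T>0$. We call {\it nonequilibrium entropy} any real function $S$ that satisfies \eqref{inv}, has maximum zero, and tends to $-\infty$ at infinity. Neither uniqueness nor differentiability is assumed. We also consider the cost $U(y)$ of reaching $y$ from the equilibrium state, that is, the infimum of $\caA$ over paths of any duration from $0$ to $y$.

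The anharmonicity of the free energy is measured by
\[
\omega(\ell)=\sup_{x\in\bbR^d,\,|w|\leq\ell}\big|\mu(x+w)+\mu(x-w)-2\mu(x)\big| .
\]

\begin{theorem}\label{th2}
Take any force \eqref{force} and any frenesy. Let $V=-S$ for a nonequilibrium entropy $S$, or let $V=U$.

(a) At all states, $V\geq G_\ve\geq(\sqrt\caF-R\ve)_+^2$.

(b) If $h\geq2\kappa\ve$ and $\omega(Ah/\alpha)<h/2$, then at all states
\[
\sqrt V\leq\sqrt\caF+\sqrt{\beta/2}\;Ah/\alpha .
\]

(c) Suppose that $\omega(\ell)/\ell\to0$ both as $\ell\to0$ and as $\ell\to\infty$. There is then a constant $C$, depending only on $\caF$ and $D$, such that for all $\ve>0$
\begin{equation}\label{two}
\sup_{z}\Big|\sqrt{V(z)}-\sqrt{\caF(z)}\Big|\leq C\ve .
\end{equation}
\end{theorem}

The condition in (c) holds when $\caF$ is a quadratic form plus a function with bounded gradient and uniformly continuous Hessian. For quadratic $\caF$ one has $\omega=0$ and can take $C=\sqrt{2\beta}\,A\kappa/\alpha$. If only the limit $\ell\to0$ is assumed, (a) and (b) still give \eqref{two} for $\ve$ below a threshold that is independent of the frenesy.

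\subsection{Remarks}

{\bf 1:} For one fixed smooth frenesy, an estimate $S=-\caF+O(\ve)$ is what perturbation theory gives \cite{BGN,SFEF}. The content of \eqref{two} is its uniformity. At any fixed $\ve>0$ a suitable frenesy can produce several attractors, or chaotic ones (Example \ref{ex:core}), and \eqref{two} holds for all of these. The limit $N\to\infty$ is understood to be taken first, at fixed frenesy, as in \cite{MN26}.\\

{\bf 2:} Inequality \eqref{fir} is of the type called FIR \cite{HPST,PRS}. Out of equilibrium, \cite{PRS} obtains such an inequality from the quasipotential, which must be known. Here one explicit function serves for all frenesies.\\

{\bf 3:} The confinement of trajectories in Theorem \ref{th1} has precedents. For quadratic $\caF$ it is a continuous-time relative of the boundedness of arbitrary products of projections onto finitely many affine subspaces \cite{ADW,Mesh}. The idea of a hierarchy over subspaces, which underlies \eqref{const}, comes from there. For ideal mass-action kinetics, invariant regions common to many rate constants are the subject of Craciun's toric differential inclusions \cite{Cr}. Recent preprints establish permanence \cite{OAI} and positive recurrence \cite{CC} for weakly reversible mass-action networks. Those results include the boundary of the positive orthant, which ours do not. What we add is a treatment of interacting free energies and arbitrary frenesy, an error of optimal order, and above all the two-sided bound on the fluctuations. We know of no earlier counterpart of Theorem \ref{th2}(b).

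\section{General argument}\label{arg}

\subsection{Setup}

The Hamiltonian of \eqref{lag} is
\begin{equation}\label{ham}
\caH(p,z)=\sup_j\big[p\cdot Dj-\caL(j,z)\big]=\sum_r\Big[\psi_r^*\big(F_r/2+p_r,z\big)-\psi_r^*\big(F_r/2,z\big)\Big].
\end{equation}
It is continuous, convex in $p$, and zero at $p=0$. Since $\psi_r^*$ is even and strictly convex,
\begin{equation}\label{sign}
\text{the $r$-th term of \eqref{ham} has the sign of }\;p_r\,\big(p_r+F_r(z)\big).
\end{equation}
That sign does not involve the frenesy. The sizes of the terms are arbitrary, so that no term can be used to compensate another. We therefore need test functions for which no two terms have opposite signs. Channels whose force has an uncertain sign will be eliminated by making $p_r$ exactly zero.

\subsection{Partial equilibria}

\begin{lemma}\label{lem}
Let $h>0$.

(i) $G_h$ is convex, satisfies \eqref{sand}, and vanishes where $\caF\leq R^2h^2/2$.

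(ii) Every $p\in\partial G_h(z)$ satisfies $|p-\mu(z)|\leq Ah$ and, for each $r$,
\begin{equation}\label{key}
p_r\neq0\quad\Longrightarrow\quad\sgn(p_r)\,\big(\mu_r(z)-p_r\big)\geq h .
\end{equation}

(iii) Some $p\in\partial G_h(z)$ satisfies $|D^\dagger p|^2\geq(2\alpha\sigma/d)\,G_h(z)$.
\end{lemma}

\begin{proof}
(i) Each $\caF_W$ is convex, and $h\,\id q/q^2$ is a probability measure on $[h,\infty)$. The flats $\{0\}$ and $\bbR^d$, together with $\caF_W\leq\caF$, give $(\caF-R^2q^2)_+\leq g_q\leq\caF$. Now \eqref{sand} follows from
\begin{equation}\label{int}
\int_h^\infty\Big(1-\frac{q^2}{Q^2}\Big)_+\frac{h\,\id q}{q^2}=\Big(1-\frac hQ\Big)_+^2,\qquad Q>0.
\end{equation}
Since $\rho_{d-1}\leq\rho_d/16$, we have $g_q=0$ for all $q\geq h$ wherever $\caF\leq R^2h^2/2$.\\

(ii) Fix $z$ and write $\mu=\mu(z)$. Let $z_W$ minimize $\caF$ on $z+W$, and put $\mu^W=\mu(z_W)$. This vector is orthogonal to $W$ and is a subgradient of $\caF_W$ at $z$. The upper bound in \eqref{convex} gives the standard inequality
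\[
\caF(z)\geq\caF(z_W)+\mu^W\cdot(z-z_W)+\frac1{2\beta}|\mu-\mu^W|^2 ,
\]
in which the middle term vanishes. If $D_r\notin W$ and $W'=W+\bbR D_r$, the projection of $\mu^W$ on $W'$ has length at most $|\mu_r^W|/\vartheta$. Using also the lower bound in \eqref{convex}, we get
\begin{equation}\label{ab0}
|\mu-\mu^W|^2\leq2\beta\,(\caF-\caF_W),\qquad (\mu_r^W)^2\geq2\alpha\vartheta^2\,(\caF_W-\caF_{W'}).
\end{equation}

Say that $W$ is {\it active} at $q$ if it attains the maximum in \eqref{G}, and let $k=\dim W$. Comparing an active $W$ with $\{0\}$ and with $W'$ gives $\caF-\caF_W\leq q^2\rho_k$ and $\caF_W-\caF_{W'}\geq q^2(\rho_{k+1}-\rho_k)$. Hence
\begin{equation}\label{ab}
|\mu-\mu^W|\leq a_kq,\qquad |\mu_r^W|\geq b_kq\quad\text{if }D_r\notin W,
\end{equation}
where $b_k=\sqrt{a_{k+1}^2-a_k^2}/\kappa$. The constants \eqref{const} were chosen so that
\begin{equation}\label{gap}
b_k\geq1+a_k+\sum_{i\leq k}a_i .
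\end{equation}
Indeed $b_0=1$, while for $k\geq1$ the left side is at least $\sqrt{15}\,a_k$ and the right side is at most $10a_k/3$. In particular $b_k>a_k$. For an active $W$, therefore, $\mu_r^W$ is zero if $D_r\in W$ and has the sign of $\mu_r$ otherwise.

The terms in the maximum \eqref{G} are affine in $q^2$, with slopes that increase with the dimension. So there are numbers $h=q_0<\dots<q_n<q_{n+1}=\infty$ and flats $W_0,\dots,W_n$, of dimensions $k_0<\dots<k_n=d$, such that $W_i$ is active for $q_i\leq q\leq q_{i+1}$. The flats need not be nested. The vector
\begin{equation}\label{p}
p=\sum_{i=0}^nw_i\,\mu^{W_i},\qquad w_i=\frac h{q_i}-\frac h{q_{i+1}},
\end{equation}
is a subgradient of $G_h$ at $z$. From \eqref{ab} at $q=q_i$,
\begin{equation}\label{wi}
w_i\,|\mu-\mu^{W_i}|\leq h\,a_{k_i},
\end{equation}
and summation gives $|p-\mu|\leq Ah$.

Suppose $p_r>0$; the case $p_r<0$ is symmetric. Then $\mu_r>0$. Let $l<n$ be the last index with $D_r\notin W_l$, and put $k=k_l$. From \eqref{ab} at $q=q_{l+1}$ we have $\mu_r\geq(b_k-a_k)q_{l+1}$. The indices $i>l$ have $\mu_r^{W_i}=0$ and total weight $h/q_{l+1}$. By \eqref{wi} and \eqref{gap},
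\[
\mu_r-p_r=\frac h{q_{l+1}}\,\mu_r+\sum_{i\leq l}w_i\,(\mu_r-\mu_r^{W_i})\geq h\Big(b_k-a_k-\sum_{i\leq k}a_i\Big)\geq h .
\]

That proves (ii) for the subgradient \eqref{p}, and thus for $\nabla G_h$ wherever it exists. Condition \eqref{key} says that $p_r$ lies in the closed interval between $0$ and $\sgn(\mu_r)(|\mu_r|-h)_+$. The conditions in (ii) are therefore convex in $p$ and closed in $(z,p)$. They extend to all of $\partial G_h(z)$, which is the convex hull of the limits of gradients at nearby points \cite[Theorem 25.6]{Rock}.\\

(iii) Take $p$ from \eqref{p}. For $i<n$ put $\Delta_i=\caF_{W_i}-\caF_{W_{i+1}}=q_{i+1}^2(\rho_{k_{i+1}}-\rho_{k_i})>0$. Then $g_q=\sum_{i<n}\Delta_i(1-q^2/q_{i+1}^2)_+$ for $q\geq h$. By \eqref{int}, the Cauchy--Schwarz inequality and $n\leq d$,
\[
G_h=\sum_{i<n}\Delta_i\Big(\sum_{l\leq i}w_l\Big)^2\leq d\sum_{l<n}w_l^2\,\caF_{W_l}.
\]
In each channel, the nonzero terms of \eqref{p} have a common sign. Hence $|D^\dagger p|^2\geq\sum_lw_l^2|D^\dagger\mu^{W_l}|^2$. Finally, $|D^\dagger\mu^W|^2\geq\sigma|\mu^W|^2\geq2\alpha\sigma\caF_W$ by \eqref{convex}.
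\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $p\in\partial G(z)$. By \eqref{force} and by \eqref{key} with $h=\ve$,
\begin{equation}\label{between}
p_r\ \text{ lies between $0$ and $-F_r(z)$, for every $r$.}
\end{equation}
Thus $\caH(p,z)\leq0$ by \eqref{sign}. Moreover $|F_r+p_r|=|F_r|-|p_r|$, and a convex function that vanishes at zero is superadditive on $[0,\infty)$. Therefore $\caH(p/2,z)\leq-\psi^*(D^\dagger p/2,z)$.

Along a path, $G(z(t))$ is absolutely continuous. Whenever both it and $z(t)$ are differentiable, the subgradient inequality for positive and negative time increments gives $\dot G=p\cdot\dot z$ for every $p\in\partial G(z(t))$. Integrating $\caL(j,z)\geq\lambda\,p\cdot\dot z-\caH(\lambda p,z)$ for $\lambda=1$ and $\lambda=1/2$ yields \eqref{cost} and \eqref{fir}.

Along \eqref{rel}, property \eqref{between} gives
\[
\dot G=-\sum_r|p_r|\,\partial_f\psi_r^*\big(|F_r|/2,z\big)\leq-\sum_r|p_r|\,\partial_f\psi_r^*\big(|p_r|/2,z\big),
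\]
which is \eqref{mono}. Under the last hypothesis of the theorem, $\dot G\leq-\chi_0|D^\dagger p|^2$, and Lemma \ref{lem}(iii) gives \eqref{rate}.

For the convergence in general, let $B$ be compact and $\delta>0$. On $B\cap\{G\geq\delta\}$ we have $p\cdot z\geq G(z)-G(0)\geq\delta$. So $p$ is bounded away from zero there, and $\psi^*(D^\dagger p/2,z)\geq c$ for some $c>0$. By \eqref{fir}, a path that stays in this set obeys
\begin{equation}\label{stay}
c\,T\leq\caA+\tfrac12\max_BG .
\end{equation}
A solution of \eqref{rel} has $\caA=0$ and remains in a compact sublevel set of $G$. It must therefore enter $\{G<\delta\}$, where it stays.
\end{proof}

\subsection{Upper bound on the entropy}

Both $V=-S$ and $V=U$ are nonnegative and satisfy
\begin{equation}\label{dom}
V(z(T))-V(z(0))\leq\caA\qquad\text{for every path,}
\end{equation}
by \eqref{inv} and by concatenation of paths, respectively.

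\begin{proof}[Proof of Theorem \ref{th2}(a)]
For $V=U$ this is \eqref{cost} with $G(0)=0$. Let $V=-S$, and fix $y$ and $\delta>0$. For each $T$, \eqref{inv} provides a path ending at $y$ with $V(z(0))+\caA\leq V(y)+\delta$. By \eqref{dom} it lies in $\{V\leq V(y)+\delta\}$, a bounded set independent of $T$. For large $T$, \eqref{stay} forces it to visit $\{G<\delta\}$. Applying \eqref{cost} from that visit onward gives $G(y)-\delta\leq V(y)+\delta$. Let $\delta\to0$ and use \eqref{sand}.
\end{proof}

\subsection{Lower bound on the entropy}

It remains to show that no frenesy can make a state much less probable than in equilibrium. The natural attempt is to reverse a relaxation path. That costs all the entropy produced along the path, which is unbounded when a fast driven cycle runs while a slow channel relaxes. We use a topological argument instead. It combines deformation with degree, as in the saddle point theorem \cite{Rab}.

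\begin{proof}[Proof of Theorem \ref{th2}(b)]
By part (a), $V$ tends to infinity at infinity, and it vanishes at some $z_0$ with $\caF(z_0)\leq R^2\ve^2$. Put $\ell=Ah/\alpha$ and fix $y$. We show that
\begin{equation}\label{goal}
V(y)\leq\max_{|w|\leq\ell}\caF(y+w).
\end{equation}
That suffices, since $|\mu|^2\leq2\beta\caF$ makes $\sqrt\caF$ Lipschitz with constant $\sqrt{\beta/2}$.\\

{\it Step 1: reflection.} The Legendre transforms $\caF^*$ and $G_h^*$ are finite by \eqref{convex} and \eqref{sand}. Define
\[
K(\nu)=2\caF^*(\nu)-G_h^*(\nu),\qquad\Lambda(\nu)=2\nabla\caF^*(\nu)-\partial G_h^*(\nu).
\]
We claim that
\begin{equation}\label{pos}
\caH(\nu,z)>0\qquad\text{whenever $\nu\neq0$ and $z\in\Lambda(\nu)$.}
\end{equation}
Write $z=2x-\zeta$, where $\mu(x)=\nu$ and $\nu\in\partial G_h(\zeta)$. Lemma \ref{lem}(ii) gives $|\mu(\zeta)-\mu(x)|\leq Ah$, so that $|\zeta-x|\leq\ell$. Hence $|\mu(z)+\mu(\zeta)-2\nu|\leq\omega(\ell)$. For $\nu_r\neq0$, \eqref{key} now yields
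\[
\sgn(\nu_r)\big(\nu_r+F_r(z)\big)\geq\sgn(\nu_r)\big(\mu_r(\zeta)-\nu_r\big)-\omega(\ell)-\ve\geq h-\omega(\ell)-\ve>0 .
\]
By \eqref{sign} these channels contribute positively to $\caH$, and the others contribute zero. Since the $D_r$ span $\bbR^d$, \eqref{pos} follows.

The estimate $|\zeta-x|\leq\ell$ also shows that $P=G_h^*-\caF^*$ is Lipschitz with constant $\ell$. As $P(0)=0$,
\begin{equation}\label{Klow}
K(\nu)=\caF^*(\nu)-P(\nu)\geq\caF^*(\nu)-\ell|\nu|,\qquad K(0)=0 .
\end{equation}

{\it Step 2: almost critical points.} Take $M>V(y)$ and put $u=\min(V,M)$, which again satisfies \eqref{dom}. Straight paths of unit speed show that $u$ is locally Lipschitz. It is constant outside a compact set, so it has a global Lipschitz constant $L>0$. Short paths with constant current give $\nabla u\cdot Dj\leq\caL(j,z)$ for all $j$, that is $\caH(\nabla u,z)\leq0$, wherever $u$ is differentiable.

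Let $u_n$ and $P_n$ be mollifications of $u$ and $P$ at scale $1/n$, and put $K_n=\caF^*-P_n$. These functions are $C^2$, and $u_n\to u$, $K_n\to K$ uniformly. If $z_n\to z$, every limit point $p$ of $\nabla u_n(z_n)$ has $\caH(p,z)\leq0$, by continuity and convexity of $\caH$. If $\nu_n\to\nu$, every limit point of $\nabla K_n(\nu_n)$ is in $\Lambda(\nu)$, because $\partial G_h^*$ is upper semicontinuous with compact convex values.

For $\lambda\in[0,1]$ consider
\[
\Psi_n(z,\nu;\lambda)=\nu\cdot z-K_n(\nu)-\lambda u_n(z),\qquad
\nabla\Psi_n=\big(\nu-\lambda\nabla u_n(z),\;z-\nabla K_n(\nu)\big).
\]
For every $\eta>0$ there is $\tau>0$ such that, for all large $n$ and all $z,\nu,\lambda$,
\begin{equation}\label{crit}
|\nabla\Psi_n|\leq\tau\quad\Longrightarrow\quad|\nu\cdot z-K_n(\nu)|\leq\eta .
\end{equation}
Otherwise, along a subsequence of $n$, there are points $(z_n,\nu_n,\lambda_n)$ with $\nabla\Psi_n\to0$ and $|\nu_n\cdot z_n-K_n(\nu_n)|>\eta$. The $\nu_n$ are bounded because $|\nabla u_n|\leq L$, and then so are the $z_n$. A limit point satisfies $z\in\Lambda(\nu)$ and $\nu=\lambda p$ with $\caH(p,z)\leq0$. Convexity and $\caH(0,z)=0$ give $\caH(\nu,z)\leq0$, so $\nu=0$ by \eqref{pos}. But then $\nu\cdot z-K(\nu)=0$, a contradiction.\\

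{\it Step 3: an initial surface.} We have $\caF(-z_0)\leq(\beta/\alpha)\caF(z_0)\leq\kappa^2R^2\ve^2\leq R^2h^2/4$. By Lemma \ref{lem}(i), $G_h$ vanishes on a ball of some radius $c>0$ around $-z_0$. Hence $G_h^*(\nu)\geq-\nu\cdot z_0+c|\nu|$. Also $2\caF^*(\nu)\leq|\nu|^2/\alpha$. On the surface
\begin{equation}\label{surf}
(z,\nu)=(z_0+\xi,\;\alpha\xi),\qquad\xi\in\bbR^d,
\end{equation}
it follows that $\nu\cdot z-K(\nu)\geq c\alpha|\xi|$, whereas $u(z)\leq L|\xi|$. Put $\lambda_0=\min(1/2,c\alpha/L)$, which is independent of $\eta$ and $n$. For large $n$ we then have $\Psi_n(\cdot\,;\lambda_0)\geq-\eta$ on the whole surface.\\

{\it Step 4: deformation.} Fix $\eta$, the corresponding $\tau$, and a large $n$. Put $\Gamma=M\sqrt{1+\tau^2}/\tau^2$. Starting from \eqref{surf} at $\lambda=\lambda_0$, solve
\[
\frac{\id}{\id\lambda}(z,\nu)=\Gamma\,\frac{\nabla\Psi_n}{\sqrt{1+|\nabla\Psi_n|^2}},\qquad\lambda_0\leq\lambda\leq1 .
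\]
The vector field is bounded and locally Lipschitz. Along a solution, $\phi=\Psi_n/\lambda$ obeys
\[
\phi'=\frac\Gamma\lambda\,\frac{|\nabla\Psi_n|^2}{\sqrt{1+|\nabla\Psi_n|^2}}-\frac{\nu\cdot z-K_n(\nu)}{\lambda^2}.
\]
Suppose $\phi\leq0$, so that $\nu\cdot z-K_n(\nu)\leq\lambda M$. If $|\nabla\Psi_n|>\tau$, then $\phi'\geq0$ by the choice of $\Gamma$. If not, then $\phi'\geq-\eta/\lambda^2$ by \eqref{crit}. Since $\phi(\lambda_0)\geq-\eta/\lambda_0$, we conclude that
\[
\phi(1)\geq-2\eta/\lambda_0\qquad\text{for every }\xi .
\]

Let $Z(\xi)$ be the value of $z$ at $\lambda=1$. It is continuous in $\xi$, and $|Z(\xi)-z_0-\xi|\leq\Gamma$. The map $\xi\mapsto\xi+y-Z(\xi)$ therefore sends the closed ball of radius $\Gamma$ around $y-z_0$ into itself. By Brouwer's theorem, $Z(\xi)=y$ for some $\xi$. For that $\xi$ the bound on $\phi(1)$ gives
\[
u_n(y)\leq\sup_\nu\big[\nu\cdot y-K_n(\nu)\big]+2\eta/\lambda_0 .
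\]
Let $n\to\infty$ and then $\eta\to0$. With \eqref{Klow},
\[
V(y)=u(y)\leq\sup_\nu\big[\nu\cdot y+\ell|\nu|-\caF^*(\nu)\big]=\max_{|w|\leq\ell}\caF(y+w),
\]
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(c)]
There are $0<h_1<h_2$, depending only on $\caF$ and $D$, such that $\omega(Ah/\alpha)<h/2$ for all positive $h\notin(h_1,h_2)$. Take $h=2\kappa\ve$ if that number is outside $(h_1,h_2)$, and $h=h_2$ otherwise. Then $2\kappa\ve\leq h\leq2\kappa\ve\,h_2/h_1$, and (a) and (b) give \eqref{two}.
\end{proof}

\section{Constructive aspects}\label{con}

It is proposed in \cite{MN26} to build macroscopic equations by choosing $\psi^*$ phenomenologically. When that choice is made channel by channel, Theorems \ref{th1} and \ref{th2} give predictions that do not depend on it.

The splitting \eqref{force} can be optimized. For constant $\caE$, adding a linear function to $\caF$ (and shifting the origin and the minimum value) leaves $\alpha$, $\beta$ and $\omega$ unchanged. If the network has cycles, the best such choice gives, by linear programming duality,
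\[
\ve=\min_{\theta\in\bbR^d}\max_r|\caE_r-D_r\cdot\theta|=\max_{0\neq j\in\ker D}\frac{j\cdot\caE}{\sum_r|j_r|},
\]
which is the largest cycle affinity per unit length. All attractors lie in one set of diameter at most $2R\ve\sqrt{2/\alpha}$. An observed oscillation amplitude, or a distance between two steady states, thus bounds that affinity from below.\\

Free energies of mixtures contain terms $z_i\log z_i$ and satisfy \eqref{convex} only locally. The following version applies to them, and to a single convex well in a general landscape.

\begin{corollary}\label{cor}
Let $\caF$ be $C^2$ near a compact convex set $\Omega$, with positive definite Hessian on $\Omega$, with minimum $\caF(0)=0$ in the interior, and with $\caF=c>0$ on the boundary. Let $U_\Omega(y)$ be the infimum of the action over paths from $0$ to $y$ inside $\Omega$. There is a constant $C$, depending only on $\caF$, $\Omega$ and $D$, such that for every force \eqref{force} and every frenesy on $\Omega$,
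\[
\big|\sqrt{U_\Omega(y)}-\sqrt{\caF(y)}\big|\leq C\ve\qquad\text{for all $y\in\Omega$ with }\sqrt{\caF(y)}<\sqrt c-2C\ve .
\]
\end{corollary}

\begin{proof}
Choose a bounded open $O\supset\Omega$ on whose closure the Hessian is positive definite, and finitely many closed balls $B_i\supset\Omega$ with intersection inside $O$. Let $\varphi_i$ be a $C^2$ convex function of the distance to the center of $B_i$ that vanishes on $B_i$, has positive definite Hessian outside $B_i$, and is a quadratic polynomial far away. Multiply $\caF$ by a cutoff that equals one on $O$, and add a large multiple of $\sum_i\varphi_i$. The result agrees with $\caF$ on $\Omega$, satisfies \eqref{convex}, and is quadratic outside a compact set. Extend the driving and the frenesy by projecting $z$ onto $\Omega$.

Theorem \ref{th2}(c) applies to the cost $U$ of the extended system. A path from $0$ that reaches the boundary of $\Omega$ costs at least $(\sqrt c-C\ve)^2>(\sqrt{\caF(y)}+C\ve)^2\geq U(y)$. Hence $U(y)=U_\Omega(y)$.
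\end{proof}

\section{Examples}\label{exa}

The first example indicates the scope of the results. The other four show what cannot be improved. A mobility $\chi_r(z)>0$ refers to the choice $\psi_r^*=\chi_rf^2$, for which the dissipative current is $\chi_rF_r$.

\begin{example}[Circuits and reactors]
Let channel $r$ produce jumps $\pm\ell_rD_r/N$ at rates $Nk_r^\pm(z)$, with $k_r^\pm$ continuous and positive. Its Hamiltonian is $k_r^+(e^{\ell_rp_r}-1)+k_r^-(e^{-\ell_rp_r}-1)$. That has the form \eqref{ham}, with
\[
F_r=\frac1{\ell_r}\log\frac{k_r^+}{k_r^-},\qquad\psi_r^*(f,z)=2\sqrt{k_r^+k_r^-}\,\big(\cosh(\ell_rf)-1\big).
\]
In an isothermal electronic circuit with linear capacitors \cite{FDE}, $z$ lists the free charges, $\caF$ is the quadratic electrostatic energy, and $\caE$ comes from the voltage sources. So \eqref{two} holds with an explicit constant, at any voltage and for any characteristics of the diodes and transistors. For chemostatted reversible reaction networks, ideal or not, Corollary \ref{cor} applies within a stoichiometric class, away from zero concentrations and where the mixture is stable. Catalysts change only the frenesy and do not affect the bounds.
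\end{example}

\begin{example}[Optimality]\label{ex:core}
Take $\caF=\alpha|z|^2/2$ and $\caE_r=\ve\,D_r\cdot e$ for a unit vector $e$. Then $S=-\alpha|z-\ve e/\alpha|^2/2$, and the left side of \eqref{two} equals $\ve/\sqrt{2\alpha}$. The order $\ve$ is thus optimal for both weak and strong driving. For $d=1$ we have $R=1/\sqrt{2\alpha}$, and Theorem \ref{th2}(a) is an equality on a half-line.

Next, for any $\caF$, put two channels along each coordinate axis, with drivings $\pm\ve$ and mobilities $\chi_i^\pm(z)$. Then
\[
\dot z_i=\chi_i^+\,(\ve-\partial_i\caF)-\chi_i^-\,(\ve+\partial_i\caF).
\]
On any compact subset of $\{\max_i|\partial_i\caF|<\ve\}$ the mobilities can be chosen to produce any prescribed continuous vector field. A function that is monotone for all frenesies must therefore be constant on a region with diameter of order $\ve$, as $G_\ve$ is.
\end{example}

\begin{example}[Local detailed balance for the sum only]\label{ex:any}
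The framework of \cite{MN26} allows $\psi^*$ to couple the channels. Let $\Pi$ be the orthogonal projection on $\ker D$, and suppose that $\Pi F(z)\neq0$ everywhere. One nonzero constant cycle affinity is enough, however small. Given any continuous vector field $b$, put $B_0=(DD^\dagger)^{-1}D$ and
\[
Bf=B_0f+(b-B_0F)\,\frac{\Pi F\cdot f}{|\Pi F|^2},\qquad\psi^*(f,z)=|Bf|^2+|\Pi f|^2 .
\]
Then $BD^\dagger=1$, $BF=b$ and $\Pi D^\dagger=0$. The form $\psi^*$ is positive definite, so its canonical Lagrangian satisfies local detailed balance with force $F$. The Hamiltonian is
\[
\psi^*(F/2+D^\dagger p,z)-\psi^*(F/2,z)=|p|^2+p\cdot b(z),
\]
which is that of a diffusion with the arbitrary drift $b$. For $b=z_*-z$ the entropy is $-|z-z_*|^2/2$, with $z_*$ as far away as we like. No bound that is uniform in the frenesy can follow from \eqref{mn} alone.
\end{example}

\begin{example}[A Hamiltonian flow]
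Let $\caF=(z_1^2+z_2^2)/2$. Take three channels with directions $e_1,e_2,e_1$ and drivings $0,0,\ve$. The flow $J^H=(-z_2,z_1,0)$ is orthogonal to $F=(-z_1,-z_2,\ve-z_1)$. Choose the mobilities $\delta,\delta,\delta+\varphi(z_1)$, where $\varphi\leq1/(2\ve)$ is Lipschitz, positive on $(0,\ve)$ and zero elsewhere.

For $\delta=0$, equation \eqref{mn} gives $\dot\caF=\varphi(z_1)\,z_1(\ve-z_1)\geq0$, and the angular velocity is at least $1/2$ for $|z|\geq1$. The return map on a half-axis is then continuous and strictly increases each radius $\geq1$. The orbit through $(1,0)$ is therefore unbounded. By continuous dependence, for small $\delta>0$ the zero-cost flow climbs from $(1,0)$ to any prescribed free energy. The third channel acts as the escapement of a clock, and Theorem \ref{th1} does not extend to general $J^H$.
\end{example}

\begin{example}[A nonconvex free energy]
We adapt Powell's example of cycling in coordinate descent \cite{Pow}. Let $\caF=-(z_1z_2+z_2z_3+z_3z_1)$ on the cube $[-3,3]^3$, with the paired channels of Example \ref{ex:core} and small $\ve$. Consider a segment parallel to the $i$-th axis on which $|\partial_i\caF|<\ve$. In either direction it is a limit of relaxation trajectories, obtained by sending all mobilities but one to zero. A continuous function that is monotone for all frenesies is therefore constant on it.

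Put $x_n=(-1)^n(1+n\ve/2)$. Start at $(x_0,x_1,x_2)$ and, for $n=0,1,\dots$, move the coordinate that equals $x_n$ to $x_{n+3}$. On each of these segments $|\partial_i\caF|=|x_{n+1}+x_{n+2}|=\ve/2$, while at the $n$-th corner $\caF=x_{n+1}^2+\ve^2/4$. After about $2/\ve$ steps the free energy has risen from about $1$ to about $4$. No common monotone function can thus approximate this $\caF$ uniformly as $\ve\to0$.
\end{example}

\section{Conclusion}

For a thermodynamically stable network with local detailed balance in each channel, the influence of the frenesy has a definite range. Within a distance of order $\ve$ from equilibrium it can create any dynamics. Outside that range every relaxation descends the same explicit function, and at all states $\sqrt{-S}$ is given by $\sqrt\caF$ up to an error of order $\ve$.

Two questions remain open. We do not know whether the condition on $\omega$ in Theorem \ref{th2}(b) is needed. Our constants also grow at least exponentially with the number of variables, so that continuum limits require a different estimate.

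\end{document}
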